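\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Leaky single-file dynamics with general charge measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the charge fluctuations of one-dimensional systems in which inert charges may overtake one another. For arbitrary particle dynamics, exchange probabilities and charge measures, the finite-time full-counting statistics is the average of the single-file dressing times a product of Bernoulli factors. For stationary ergodic exchanges obeying a moment condition, typical fluctuations are fixed by the particle current and one diffusion constant, with no need for integrability or decay of correlations. When the particle current is Gaussian on the scale $t^{1/2}$, neutral charge transfer stays non-Gaussian at every finite leak strength. Large fluctuations at speed $t^\alpha$, including their dynamical phase transitions, equal those of the single file if a weighted number of exchanges is $o(t^{3\alpha})$. This scale is sharp.
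\end{abstract}

\maketitle

\section{Introduction}

A sum of many independent variables need not be Gaussian if the number of terms is itself random. When that number fluctuates as much as its mean, the central limit theorem gives way to a mixture of Gaussians. Large deviations of such a sum also have more structure, since an unlikely total can be reached through either the number of terms or their values.

Charge transport in a single file is a many-body realization of this situation. If particles keep their order, the transferred charge is the sum of the charges of the particles that have passed the origin. The resulting M-Wright distribution was derived for a cellular automaton in Ref.~\cite{K22}, and dynamical phase transitions were found for single files with $\mathbb{Z}_2$ charges in Ref.~\cite{KSF}. Krajnik \cite{K24} extended both results to general charge measures, using a dressing transformation that turns particle statistics into charge statistics. Microscopic derivations of the M-Wright law have since been given for the quantum $t$-$0$ model \cite{t0} and for the strongly anisotropic limit of the XXZ chain \cite{XXZ}. Related results concern multicomponent gases \cite{Patu} and a constrained hopping model \cite{Pozsgay}.

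The dressing of Ref.~\cite{K24} requires that no two charges ever pass each other. This is a fragile property. With any fixed probability of transmission at collisions, a charge eventually overtakes arbitrarily many others. To our knowledge, the closest microscopic result for this case is due to Krajnik, Klobas, Bertini and Prosen \cite{KKBP}. They mapped a stochastic automaton with two velocities and $\mathbb{Z}_2$ charges to the six-vertex model. In equilibrium they found a one-parameter family of typical distributions, and large fluctuations that do not depend on the transmission probability. Yoshimura and Krajnik \cite{YK} recovered the same family from fluctuating hydrodynamics and expected their approach to apply generically, see also Refs.~\cite{GMV,MVG}. The first derivation is tied to one integrable model, while the second postulates the hydrodynamic equations.

Here we remove the single-file constraint for general particle dynamics and general charge measures. We prove three results. The first is an exact finite-time dressing that allows for overtaking. The second is a limit theorem for typical fluctuations, which shows that the family of Refs.~\cite{KKBP,YK} is universal for inert charges under stationarity, ergodicity and a moment condition. The third is a criterion, valid also out of equilibrium, under which overtaking leaves the large fluctuations of Ref.~\cite{K24} unchanged. The applications include the ideal gas with any bounded velocity distribution and a velocity-dependent transmission probability.

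Section~\ref{sec:model} defines the dynamics and Section~\ref{sec:dressing} gives the dressing. Typical and large fluctuations are treated in Section~\ref{sec:asym}, followed by a discussion in Section~\ref{sec:concl}. The proofs are in the appendices.

\section{Leaky single-file dynamics}
\label{sec:model}

Take a locally finite system of particles on a line or a lattice, with infinitely many on each side of the origin. We label particles from left to right by their \emph{rank} $k\in\mathbb{Z}+\frac12$, with the origin initially between ranks $\pm\frac12$. Ranks follow the order, so two trajectories that cross swap their ranks. Let $J_p(t)$, assumed finite, be the net number of particles that pass the origin to the right up to time $t$. The particles on the right at time $t$ are then those with $k>-J_p(t)$. The \emph{bond} $b\in\mathbb{Z}$ joins the ranks $b\pm\frac12$.

Each rank carries a charge, and charges change rank only at \emph{events}. An event $e$ consists of a bond $b_e$, a time $s_e$ and a probability $\Gamma_e\in(0,1]$ with which the two charges on that bond are exchanged. Typically the events are collisions and $\Gamma_e$ is the transmission probability. Exchange at a rate $\gamma(s)$ is included by placing Poisson events with $\Gamma_e=\frac12$ at rate $2\gamma(s)$.

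The trajectories and the events together form the \emph{history} $\HH$, whose law is arbitrary. Given $\HH$, the outcomes of different events are independent. The charges are \emph{inert}: their initial values are independent of each other, of $\HH$ and of the outcomes. They have law $\omega_-$ for $k<0$ and $\omega_+$ for $k>0$, with means $\mu_\pm$ and finite variances $\sigma_\pm^2$. A history without events is a single file as in Ref.~\cite{K24}.

To make the dynamics well defined, we assume that almost surely, in every bounded time interval:
\begin{itemize}
\item each bond has finitely many events, and no two events on equal or adjacent bonds are simultaneous;
\item there is no infinite \emph{chain}, meaning a sequence of events at monotone times on bonds $b,b+1,\ldots$ or $b,b-1,\ldots$.
\end{itemize}
Each charge can then reach only finitely many ranks in a finite time.

The strength of the leak is measured by
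\begin{equation}
\kappa_e=\frac{\Gamma_e}{1-\Gamma_e},\qquad
K(L,t)=\sum_{|b_e|<L,\ 0<s_e\le t}\kappa_e .
\label{K}
\end{equation}

\subsection{Full-counting statistics}

Let $n_-$ count the charges that start on the left of the origin and are on its right at time $t$, and let $n_+$ count the opposite transfers. Then $n_--n_+=J_p$. By inertness the integrated charge current can be written as
\begin{equation}
J_c=\sum_{i=1}^{n_-}c_i^--\sum_{i=1}^{n_+}c_i^+,
\label{Jc}
\end{equation}
with independent samples $c_i^\pm$ of $\omega_\pm$ that are independent of $\HH$ and $n_\pm$. The full-counting statistics is therefore
\begin{equation}
G_{c,p}\equiv\langle e^{\lambda_cJ_c+\lambda_pJ_p}\rangle
=\langle e^{\lambda_pJ_p}M_-^{n_-}M_+^{n_+}\rangle,
\label{G}
\end{equation}
where $M_\mp(\lambda_c)=\int\dd\omega_\mp\,e^{\pm\lambda_cc}$. The counting fields are taken imaginary if exponential moments do not exist.

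A single file has $n_-n_+=0$. The whole effect of the leak is thus contained in the number of exchanged pairs
\begin{equation}
H=\min(n_-,n_+).
\end{equation}
Replacing $n_\pm$ by $n_\pm-H$ in Eq.~\eqref{Jc} gives the current $J_c^{\rm sf}$ of the single file with the same particle dynamics.

\section{Dressing}
\label{sec:dressing}

Let $u_k(s)$ be the probability, given $\HH$, that the charge of rank $k$ at time $s$ started on the left. It is initially a step, and an event replaces the values $(u,u')$ on its bond by $((1-\Gamma_e)u+\Gamma_eu',\,\Gamma_eu+(1-\Gamma_e)u')$. The amount of $u$ that has moved through bond $b$ is
\begin{equation}
h_b(t)=\begin{cases}\sum_{k>b}u_k(t),& b\ge0,\\[2pt] \sum_{k<b}[1-u_k(t)],& b\le0.\end{cases}
\label{h}
\end{equation}
The two expressions agree at $b=0$. The function $h_b$ is non-negative, decreases weakly as $b$ moves away from $0$, and obeys $|h_{b+1}-h_b|\le1$.

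\begin{theorem}\label{t1}
For every $t$ and almost every history there are finitely many numbers $p_i\in[0,1]$, not depending on the charge measures, such that $H$ given $\HH$ is a sum of independent Bernoulli variables with means $p_i$. They satisfy $\sum_ip_i=h_{-J_p}(t)$ and, with $\nu=-{\rm sgn}\,J_p$,
\begin{equation}
G_{c,p}=\Big\langle e^{\lambda_pJ_p}M_\nu^{|J_p|}\prod_i\big[1+p_i(M_-M_+-1)\big]\Big\rangle .
\label{dress}
\end{equation}
\end{theorem}

Without events the product is empty, and Eq.~\eqref{dress} is the substitution rule of Ref.~\cite{K24}. The proof, in Appendix~\ref{app:dress}, uses the stability theorem of Borcea, Br\"and\'en and Liggett \cite{BBL} in the way it was applied to symmetric exclusion in Refs.~\cite{Liggett,VR}. The combination $M_-M_+$ is the reduced variable known from Refs.~\cite{DG,KKBP}.

\subsection{Bounding the leak}

We will not need the individual $p_i$, since their sum bounds both the variance and the exponential moments of $H$. That sum is controlled by a deterministic inequality.

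\begin{lemma}\label{l1}
For almost every history, every integer $L\ge1$ and every $|b|\ge L-1$,
\begin{align}
h_0(t)&\le\max\{L,\ K(L,t)/L^2\},\label{b1}\\
h_b(t)&\le L^{-1}\sqrt{h_0(t)K(L,t)}.\label{b2}
\end{align}
\end{lemma}

Moving more than $L$ pairs on average therefore takes a weight larger than $L^3$, however the events are arranged. This is the origin of the scale $t^{3\alpha}$ below.

\section{Dressing asymptotics}
\label{sec:asym}

\subsection{Typical charge fluctuations}

We first consider a stationary particle background, with the charge measures still allowed to differ on the two sides. We make two assumptions.
\begin{itemize}
\item[(i)] The law of the events at positive times is absolutely continuous with respect to that of a \emph{stationary} family of events, defined for all real times. By this we mean that unit shifts of rank and of time act as commuting measure-preserving maps on the underlying probability space, and that the rank shift is ergodic. We write $\EE$ for the stationary average.
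\item[(ii)] For some $\Gamma_0>0$, let $\tau$ be the time elapsed at time $0$ since the last event on bond $0$ with $\Gamma_e\ge\Gamma_0$. Then
\begin{equation}
\EE\big[(1+K(2,1))(1+\tau)^2\big]<\infty .
\label{mom}
\end{equation}
\end{itemize}
Assumption (i) holds for any system of finite density that is invariant under space and time translations and ergodic in space, see Appendix~\ref{app:gas}. No ergodicity or mixing in time is required, so integrable and chaotic dynamics are treated alike. Assumption (ii) excludes very long blockages of a bond, as well as perfect transmission. We denote the mean weight per bond and unit time by $\bar\kappa=\EE K(1,1)$, and a standard normal variable by $Z$.

\begin{theorem}\label{t2}
Under (i) and (ii) there is a constant $0<D\le\bar\kappa$, depending only on the stationary law of the events, such that
\begin{equation}
t^{-1/2}n_\mp-f(\pm t^{-1/2}J_p)\to0\quad\text{in probability},
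\label{nlim}
\end{equation}
where $f(x)=\langle\max(x+\sqrt{2D}\,Z,0)\rangle$. Suppose further that $t^{-1/2}J_p$ converges in law to some variable $\xi$. Then, in law,
\begin{equation}
t^{-1/2}J_c\to\mu_-f(\xi)-\mu_+f(-\xi).
\label{lim1}
\end{equation}
If moreover $\mu_-=\mu_+=\mu$, then, with $Z$ independent of $\xi$,
\begin{equation}
\frac{J_c-\mu J_p}{t^{1/4}}\to Z\sqrt{\sigma_-^2f(\xi)+\sigma_+^2f(-\xi)} .
\label{lim2}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:typ}. The constant $D$ is the diffusion constant of a charge in rank space. Equation~\eqref{nlim} needs no assumption on $J_p$, and it allows arbitrary correlations between the particle current and the events.

In a neutral equilibrium state, $\mu_\pm=0$ and $\sigma_\pm=\sigma_\omega>0$, let $\xi$ be centered Gaussian with variance $\sigma_p^2>0$. The limiting density of $j_c=J_c/t^{1/4}$ is then
\begin{align}
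\mathcal{P}^{\rm typ}_c(j_c)&=\int_{\mathbb{R}}\frac{\dd x\ e^{-x^2/2\sigma_p^2-j_c^2/2\sigma_\omega^2V(x)}}{2\pi\sigma_p\sigma_\omega\sqrt{V(x)}},\label{law}\\
V(x)&=x\,{\rm erf}\Big(\frac{x}{2\sqrt D}\Big)+2\sqrt{\frac D\pi}\,e^{-x^2/4D},\nonumber
\end{align}
where $V(x)=f(x)+f(-x)=\langle|x+\sqrt{2D}Z|\rangle$. As $D\to0$ we have $V(x)\to|x|$, which gives the M-Wright law of Ref.~\cite{K24}.

The kurtosis of the distribution \eqref{law} is $3\langle V(\xi)^2\rangle/\langle V(\xi)\rangle^2$. The average $\langle V(\xi)^2\rangle$ is the mean absolute product of two centered Gaussians with variance $\sigma_p^2+2D$ and correlation $r$, so the kurtosis equals
\begin{equation}
3\big(\sqrt{1-r^2}+r\arcsin r\big),\qquad r=\frac{\sigma_p^2}{\sigma_p^2+2D}.
\label{kurt}
\end{equation}
This increases strictly from $3$ at $r=0$ to $3\pi/2$ at $r=1$. Since $D\le\bar\kappa<\infty$, no finite leak restores Gaussianity. The conclusion is different if $J_p=o(t^{1/2})$, as for diffusive particles. Then $\xi=0$, and any leak obeying (i) and (ii) makes the limit \eqref{lim2} Gaussian.

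\paragraph*{{\bf Example}: Ideal gas}
Take Poisson positions of density $\rho$ and independent velocities from a bounded, non-degenerate distribution with zero mean. When straight lines with velocities $v>v'$ cross, the charges follow their lines with probability $\Gamma(v,v')$ and are reflected otherwise. The current $J_p$ is a difference of independent Poisson variables, so $\xi$ is Gaussian with $\sigma_p^2=\rho\langle|v|\rangle$. Appendix~\ref{app:gas} verifies (i) and (ii) for every function $\Gamma$ bounded away from $0$ and $1$. All these gases obey Eq.~\eqref{law}.

\paragraph*{{\bf Example}: Gradient transmission}
The constant $D$ can be computed exactly if
\begin{equation}
\frac{\Gamma(v,v')}{1-\Gamma(v,v')}=\varphi(v)-\varphi(v')
\label{grad}
\end{equation}
for a bounded, strictly increasing function $\varphi$ on the range of velocities. Here $\Gamma$ need not be bounded away from $0$. The conclusions of Theorem~\ref{t2} hold, and the upper bound on $D$ is attained (Appendix~\ref{app:gas}):
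\begin{equation}
D=\bar\kappa=\rho\,{\rm Cov}(v,\varphi(v)).
\label{Dexact}
\end{equation}
The choice $\varphi(v)=v/\gamma$ gives the rational Yang--Baxter weight $\Gamma=(v-v')/(v-v'+\gamma)$ and $D=\rho\langle v^2\rangle/\gamma$. With only two velocities, every $\Gamma\in(0,1)$ has the form \eqref{grad}. For the automaton of Ref.~\cite{KKBP} this yields $D=\rho\Gamma/(1-\Gamma)$ and $\sigma_p^2=2\rho(1-\rho)$ per full time step. Equation~\eqref{law} then agrees with the distribution obtained there from the six-vertex model.

Finally, consider a state with a mean particle current, in which $J_p/t$ tends in probability to a non-zero constant. In place of (i) and (ii), assume only that $\langle K(L,t)\rangle\le CLt$ for $t\ge1$. Equation~\eqref{b1} with $L=\lceil\sqrt t\,\rceil$ gives $h_0=O(t^{1/2})$ in probability. Equation~\eqref{b2} with $L$ a small multiple of $t$ then gives $h_{-J_p}=O(t^{1/4})$. Hence $H$ and $J_c-J_c^{\rm sf}$ are $O(t^{1/4})$ in probability, and the Gaussian nonequilibrium law of Ref.~\cite{K24} on the scale $t^{1/2}$ is unchanged.

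\subsection{Large charge fluctuations}

We now drop stationarity altogether. Let $t^\alpha$, $\alpha>0$, be the speed of large deviations, and assume that $M_\pm$ are finite for all real $\lambda_c$. The only condition on the leak is
\begin{itemize}
\item[(iii)] For every $\delta>0$,
\begin{equation}
\lim_{t\to\infty}t^{-\alpha}\log\PP\big[K(\lceil t^\alpha\rceil,t)>\delta t^{3\alpha}\big]=-\infty .
\end{equation}
\end{itemize}

\begin{theorem}\label{t3}
Under (iii), for every $\delta>0$,
\begin{equation}
\lim_{t\to\infty}t^{-\alpha}\log\PP\big[|J_c-J_c^{\rm sf}|>\delta t^\alpha\big]=-\infty .
\label{equiv}
\end{equation}
If $(J_c^{\rm sf},J_p)/t^\alpha$ obeys a large deviation principle at speed $t^\alpha$ with a good rate function, then $(J_c,J_p)/t^\alpha$ obeys it with the same rate function.
\end{theorem}

The proof is in Appendix~\ref{app:large}. In particular, the single-file rate functions $I_{c,p}$ and $I_c$ of Ref.~\cite{K24} carry over to the leaky dynamics.

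\paragraph*{{\bf Example}: Bounded exchange rates}
Suppose each bond has a bounded number of events per unit time, with $\Gamma_e$ bounded away from $1$. Then $K(\lceil t^\alpha\rceil,t)=O(t^{1+\alpha})$, and (iii) holds for every $\alpha>\frac12$. The same is true for exchange at a bounded rate, where $K$ is dominated by a Poisson variable with mean $O(t^{1+\alpha})$. The particle dynamics is arbitrary in both cases. The ideal gas with bounded velocities, $\Gamma$ bounded away from $1$ and two different initial densities satisfies (iii) with $\alpha=1$, see Appendix~\ref{app:gas}.

\paragraph*{{\bf Example}: Sharpness}
Take independent Brownian particles in equilibrium. They have $\alpha=\frac12$ and a particle scaled cumulant generating function proportional to $\cosh\lambda_p-1$. Give them neutral charges with variance $\sigma_\omega^2>0$, so that $M_\pm\ge1$ and $\log M_\pm=O(\lambda_c^2)$. By Eq.~\eqref{dress} without events, the single file has
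\[
\limsup_{t\to\infty}t^{-1/2}\log\langle e^{\lambda_cJ^{\rm sf}_c}\rangle=O(\lambda_c^4).
\]
Now add independent unit-rate Poisson events with $\Gamma_e=\frac12$ on every bond. Then $K(\lceil t^{1/2}\rceil,t)$ is exactly of order $t^{3\alpha}$. Theorem~\ref{t2} gives $n_\pm/\sqrt t\to\sqrt{D/\pi}$. Jensen's inequality in Eq.~\eqref{G} and Fatou's lemma give
\begin{equation}
\liminf_{t\to\infty}t^{-1/2}\log\langle e^{\lambda_cJ_c}\rangle\ge\sqrt{D/\pi}\,\log(M_-M_+).
\end{equation}
The right side is $\sqrt{D/\pi}\,\sigma_\omega^2\lambda_c^2+O(\lambda_c^3)$, so the leak changes the large fluctuations. Neither the scale $t^{3\alpha}$ nor the threshold $\alpha>\frac12$ can be relaxed in general.

\subsection{Dynamical phase transitions}

As in Ref.~\cite{K24}, let $F_p(\lambda_p)=\lim t^{-\alpha}\log\langle e^{\lambda_pJ_p}\rangle$ be finite, differentiable and strictly convex, with Legendre transform $I_p$. In addition to (iii), assume that
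\begin{equation}
\limsup_{t\to\infty}t^{-\alpha}\log\langle e^{\theta(n_-+n_+)}\rangle<\infty\quad\text{for all }\theta>0 .
\label{tail}
\end{equation}
This holds with $\alpha=1$ for automata with a finite maximal speed and for the ideal gas above. Appendix~\ref{app:large} shows that $F_c(\lambda_c)=\lim t^{-\alpha}\log\langle e^{\lambda_cJ_c}\rangle$ exists and equals $\max\{F_c^-,F_c^+\}$, with
\begin{equation}
F_c^\mp=\sup_{j\ge0}\{j\log M_\mp-I_p(\pm j)\}.
\label{Fc}
\end{equation}
If $F_p$ attains its minimum at $\lambda_*$, the two branches are
\begin{align}
F_c^-&=F_p(\max\{\lambda_*,\log M_-\}),\nonumber\\
F_c^+&=F_p(\min\{\lambda_*,-\log M_+\}).
\label{branches}
\end{align}
The events do not appear in these expressions. The first order transitions, where the branches cross, and the second order transitions, where $F_c$ leaves the plateau $F_p(\lambda_*)$, occur at exactly the same counting fields as in the single file. For the automaton in equilibrium, Eq.~\eqref{branches} reduces to the result of Ref.~\cite{KKBP}.

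\section{Conclusion and discussion}
\label{sec:concl}

The single-file constraint is not needed for the fluctuation phenomena that were derived from it. Overtaking adds a product of Bernoulli factors to the dressing. In a stationary background their total weight is of order $t^{1/2}$, because charges diffuse in rank space. The leak therefore competes with particle currents of order $t^{1/2}$, which deforms the M-Wright law into Eq.~\eqref{law}. Under the weak condition (iii) it is invisible on the large scale, even far from equilibrium.

Several questions remain. We have computed $D$ only for gradient transmission, and we do not claim that the moment condition \eqref{mom} is optimal. At the marginal speed $\alpha=\frac12$ we have shown that the leak changes the large fluctuations, but we have not determined them. Finally, the charges are inert and classical throughout, so the results do not cover exchange probabilities that depend on the charges or coherent quantum scattering.

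\appendix

\section{Dressing the full-counting statistics}
\label{app:dress}

\noindent{\bf Proof of Theorem~\ref{t1}:}
Fix $\HH$ and $t$. Let $\eta_k=1$ if the charge of rank $k$ started on the left, and $\eta_k=0$ otherwise. Since there is no infinite chain and each bond has finitely many events, there is an $N>|J_p|$ such that no chain leads from bond $0$ to bond $\pm N$ by time $t$. Only the finitely many events with $|b_e|<N$ can then change $\eta$.

Consider the polynomial $P=\langle\prod_{|k|<N}z_k^{\eta_k}\,|\,\HH\rangle$. A polynomial is called stable if it does not vanish when all ${\rm Im}\,z_k>0$. Initially $P$ is a monomial and hence stable. An event replaces $P$ by $(1-\Gamma_e)P+\Gamma_eP'$, where $P'$ has two variables interchanged. By Theorem 4.20 of Ref.~\cite{BBL}, this operation preserves stability of generating polynomials of probability measures on $\{0,1\}^n$.

At time $t$, set $z_k=z$ for $k>-J_p$ and let the other variables tend to $1$ from the upper half-plane. The limit is $\langle z^{n_-}|\HH\rangle$, which equals $1$ at $z=1$. By Hurwitz's theorem it has no zeros in the upper half-plane. Its coefficients are non-negative, so all its zeros are real and non-positive. Dividing by $z^{\max(J_p,0)}$ gives
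\begin{equation}
\langle z^H|\HH\rangle=\prod_i(1-p_i+p_iz),\qquad p_i\in[0,1].
\label{prod}
\end{equation}
Equation~\eqref{dress} follows from Eq.~\eqref{G} and $M_-^{n_-}M_+^{n_+}=M_\nu^{|J_p|}(M_-M_+)^H$. Finally, $H=\sum_{k>-J_p}\eta_k$ if $J_p\le0$, and $H=\sum_{k<-J_p}(1-\eta_k)$ if $J_p\ge0$. Its conditional mean is thus $h_{-J_p}$.\hfill$\square$

\medskip
\noindent{\bf Proof of Lemma~\ref{l1}:}
We may assume $K(L,t)<\infty$. Let $\Delta_e=u_{b_e-1/2}-u_{b_e+1/2}$ just before the event $e$. The event increases $h_{b_e}$ by $\Gamma_e\Delta_e$ and leaves the other $h_b$ unchanged. It increases $S=\sum_ku_k(1-u_k)$ by $2\Gamma_e(1-\Gamma_e)\Delta_e^2$. We have $h_b(0)=S(0)=0$, and $S(t)\le2h_0(t)$ by Eq.~\eqref{h}. Summing over the events counted in $K(L,t)$, the Cauchy--Schwarz inequality gives
\begin{align}
\Big(\sum_{|b|<L}h_b\Big)^2&\le\sum_e\kappa_e\sum_e\Gamma_e(1-\Gamma_e)\Delta_e^2\nonumber\\
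&\le K(L,t)\,h_0 .
\end{align}
If $h_0>L$, then $h_b\ge h_0-|b|$ shows that the sum on the left is at least $(2L-1)h_0-L(L-1)\ge Lh_0$. This proves Eq.~\eqref{b1}. By monotonicity the sum is also at least $Lh_b$ for any $|b|\ge L-1$, which proves Eq.~\eqref{b2}.\hfill$\square$

\section{Typical fluctuations}
\label{app:typ}

We use the corrector method for random walks in random environments. Its one-dimensional version for time-dependent conductances is due to Biskup \cite{Biskup}. Biskup and Pan \cite{BP} treated degenerate conductances, and we follow their idea of controlling the gradient by a waiting time. Those works concern continuous jump rates and use positivity of the gradient. Here exchanges are instantaneous and positivity can fail for $\Gamma_e>\frac12$, so we give a full proof. Until the last step we work with the stationary law.

\subsection{Harmonic coordinate}

A \emph{harmonic coordinate} is a family of right-continuous functions $\Psi_k(s)$ that change only at events. At an event on bond $b$ at time $s$ they obey
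\begin{equation}
\Psi_{b\mp1/2}(s^-)=\Psi_{b\mp1/2}(s)\pm q_e,\qquad q_e=\Gamma_eg_b(s),
\label{harm}
\end{equation}
where $g_b=\Psi_{b+1/2}-\Psi_{b-1/2}$. For $s'<s$ it follows that
\begin{equation}
g_b(s')-g_b(s)=\!\!\sum_{s'<s_e\le s}\!\!(\delta_{b_e,b+1}+\delta_{b_e,b-1}-2\delta_{b_e,b})\,q_e .
\label{geq}
\end{equation}
Conversely, a pair $(g,q)$ obeying Eq.~\eqref{geq} and $q_e=\Gamma_eg_{b_e}(s_e)$ defines a harmonic coordinate up to an additive constant. For stationary $q$ we use the Hilbert space norm
\begin{equation}
\|q\|^2=\EE\sum_{b_e=0,\ 0<s_e\le1}q_e^2/\kappa_e .
\end{equation}

\noindent{\bf Claim 1}: Under (i) and (ii) there is a harmonic coordinate with stationary $(g,q)$, such that $g_0(0)$ is integrable, $\EE g_0(0)=1$ and $0<\|q\|^2\le\bar\kappa$.

\medskip
\noindent{\bf Proof:}
\emph{Finite horizon.} For an integer $m$ and $s\le m$, let $\Psi^m_k(s)$ be the mean rank at time $m$, given the events, of the charge that has rank $k$ at time $s$. It obeys Eq.~\eqref{harm}, and $\chi^m_k=\Psi^m_k-k$ vanishes at time $m$.

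First keep only the events with $|b_e|<N$. Going backward through an event changes $\sum_k\chi_k^2$ by
\begin{equation}
2q_e-2q_e^2/\kappa_e\le\kappa_e-q_e^2/\kappa_e .
\end{equation}
For $m\ge1$ we thus have $\sum_k\chi_k(0)^2+\sum_{0<s_e\le m}q_e^2/\kappa_e\le K(N,m)$ in the truncated system. Each term agrees with its untruncated value unless a chain joins its location to the edge of the window during $(0,m]$. We drop the terms for which this happens, take expectations and divide by $2N$. Stationarity and monotone convergence give, as $N\to\infty$,
\begin{equation}
\EE\,\chi^m_{1/2}(0)^2+\EE\!\!\sum_{b_e=0,\ 0<s_e\le m}\!\!(q^m_e)^2/\kappa_e\le m\bar\kappa .
\label{energy}
\end{equation}

\emph{Averaging over horizons.} For integers $T\ge1$ and $n$, and $n-1<s\le n$, set
\begin{equation}
g^{(T)}_b(s)=\frac1T\sum_{m=n}^{n+T-1}g^m_b(s),\qquad q_e^{(T)}=\Gamma_eg^{(T)}_{b_e}(s_e).
\end{equation}
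These fields are stationary. The mean of $g^{(T)}_0(0)$ is $1$, because each $\chi^m(0)$ is integrable and stationary in rank. Convexity, time shifts and Eq.~\eqref{energy} with $m=T$ give $\|q^{(T)}\|^2\le\bar\kappa$. The fields satisfy Eq.~\eqref{geq} with an extra term $\sum_{s'\le n<s}d_b(n)$ on the right, where $n$ runs over integers and
\begin{equation}
d_b(n)=\frac{1-g_b^{n+T}(n)}{T},\qquad \EE\,d_b(n)^2\le\frac{4\bar\kappa}{T}.
\end{equation}

\emph{Control of the gradient.} Let $(g,q,d)$ be any stationary solution of these linear relations. Let $\tau'$ be the time of the first event on bond $0$ after time $0$ with $\Gamma_e\ge\Gamma_0$. It is finite, since $\PP[\tau'>n]=\PP[\tau\ge n]$ for integer $n\geq0$. At that event $|g_0(\tau')|\le|q_e|/\Gamma_0$. The relation between times $0$ and $\tau'$ then gives
\begin{equation}
|g_0(0)|\le\sum_{0\le n<\tau'}\big[(2+\Gamma_0^{-1})A_n+|d_0(n)|\big],
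\end{equation}
where $A_n$ is the sum of $|q_e|$ over $|b_e|\le1$ and $n<s_e\le n+1$. Shifting the $n$-th term back by $n$ turns the condition $\tau'>n$ into $\tau\ge n$. Hence
\begin{align}
\EE|g_0(0)|&\le\EE\big[(1+\tau)\big((2+\Gamma_0^{-1})A_0+|d_0(0)|\big)\big]\nonumber\\
&\le C\big(\|q\|+[\EE\,d_0(0)^2]^{1/2}\big).
\label{L1}
\end{align}
The second line uses the Cauchy--Schwarz inequality and Eq.~\eqref{mom}. The constant $C$ does not depend on the solution.

\emph{The limit.} The sequence $q^{(T)}$ is bounded in a Hilbert space. By weak compactness and Mazur's lemma, suitable convex combinations of its tails converge in norm to some $q$ with $\|q\|^2\le\bar\kappa$. The same combinations of the defects $d$ tend to zero in mean square. Equation~\eqref{L1}, applied to differences, shows that the combinations of $g^{(T)}_0(0)$ converge in $L^1$, so the limit has mean $1$. Along a subsequence all fields converge almost surely. Each relation involves finitely many terms and therefore holds in the limit with $d=0$. Finally, Eq.~\eqref{L1} gives $\|q\|\ge1/C$.\hfill$\square$

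\medskip
We set $D=\|q\|^2$. The rest of this appendix uses only assumption (i), the conclusion of Claim 1, the finiteness of $\bar\kappa$ and the fact that every bond has an event at some positive time.

\subsection{Diffusion of a single charge}

Let $X^l_t$ be the rank at time $t$ of the charge that starts at rank $l$.

\medskip
\noindent{\bf Claim 2}: Along integer times $n$, the law of $(X_n^l-l)/\sqrt n$ given the events converges in probability to the centered normal law with variance $2D$.

\medskip
\noindent{\bf Proof:}
By stationarity we may take $l=\frac12$ and $\Psi_{1/2}(0)=\frac12$. Write $Y_s=\Psi_{X_s}(s)$. At an event on the bond to the right of the charge, $Y$ changes by $-q_e$ with probability $1-\Gamma_e$ and by $q_e/\kappa_e$ with probability $\Gamma_e$. The signs are reversed for the bond to its left. Given the events, $Y$ is thus a martingale, and each event adjacent to the charge adds $q_e^2/\kappa_e$ to its variance. Every event is adjacent to exactly two charges, so stationarity in rank gives $\EE(Y_1-Y_0)^2=2D$.

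The environment seen from the charge at integer times is a Markov chain. It is stationary because the transition probabilities of $X$ are doubly stochastic. To see that it is ergodic, take a set invariant for the chain. Since all $\Gamma_e<1$, the charge can stay at its rank for a unit time, so the set is invariant under the time shift. The charge can also wait for an event on the bond to its right and cross there, so the set is invariant under the rank shift. It is therefore trivial.

Birkhoff's theorem now shows that the conditional variances of the increments of $Y$ average to $2D$, and it also gives the conditional Lindeberg condition. By the martingale central limit theorem (Corollary 3.1 of Ref.~\cite{HH}), $Y_n/\sqrt n$ is asymptotically normal with variance $2D$ for almost every environment.

It remains to show that $Y_n-X_n=o(\sqrt n)$ in probability. Put $\chi_k=\Psi_k-k$. Since $\EE g_0(0)=1$, the ergodic theorem in rank shows that for each $\varepsilon>0$ the variable
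\begin{equation}
W_n=\sup_k\big\{|\chi_k(n)-\chi_{1/2}(n)|-\varepsilon|k|\big\}
\end{equation}
is finite. Its law does not depend on $n$.

Let $B_b(n)$ be the sum of $q_e$ over the events on bond $b$ in $(0,n]$. We have $\EE|B_b(1)|\le\sqrt{\bar\kappa D}$, so the ergodic theorem in time gives $B_b(n)/n\to\beta_b$ in $L^1$. The limit $\beta_b$ is stationary in $b$. Dividing Eq.~\eqref{geq} by $n$ gives $\beta_{b+1}+\beta_{b-1}=2\beta_b$. A stationary affine sequence is constant, so $\EE|B_L(n)-B_0(n)|=o(n)$ uniformly in $L$.

By Eq.~\eqref{harm},
\begin{equation}
\sum_{0<k<L}[\chi_k(0)-\chi_k(n)]=B_L(n)-B_0(n),
\end{equation}
and therefore
\begin{equation}
|\chi_{1/2}(n)|\le\frac{|B_L(n)-B_0(n)|}{L}+2\varepsilon L+W_0+W_n .
\end{equation}
Taking $L=\lceil\sqrt n\,\rceil$ and then $\varepsilon$ small shows that $\chi_{1/2}(n)=o(\sqrt n)$ in probability. Finally,
\begin{equation}
|Y_n-X_n|\le\varepsilon|X_n|+W_n+|\chi_{1/2}(n)| .
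\end{equation}
Since $Y_n/\sqrt n$ is tight and $\varepsilon$ is arbitrary, the claim follows.\hfill$\square$

\subsection{From one charge to the current}

\noindent{\bf Claim 3}: In probability as $t\to\infty$,
\begin{equation}
\sup_b\big|t^{-1/2}h_b(t)-f(-t^{-1/2}|b|)\big|\to0 .
\label{profile}
\end{equation}

\noindent{\bf Proof:}
Both terms are Lipschitz in $b/\sqrt t$ and decrease away from $b=0$, and $f(-\infty)=0$. It is thus enough to treat $b=\lfloor y\sqrt t\rfloor$ for fixed $y$. We take $y\ge0$, the other side being the mirror image. We may take $t$ to be an integer, because $\EE|h_b(t)-h_b(\lfloor t\rfloor)|\le\bar\kappa$.

We have $h_b(t)=\sum_{l<0}\PP[X_t^l>b\,|\,\HH]$. Split the sum at $l=-L$ with $L=\lceil R\sqrt t\,\rceil$. By Claim 2 and continuity of the normal distribution function, each term differs from its Gaussian value by $o(1)$ in $L^1$. By stationarity this is uniform in $l$ and $b$. The terms with $l>-L$, divided by $\sqrt t$, therefore converge in $L^1$ to
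\begin{equation}
\int_0^R\dd x\ \PP[\sqrt{2D}\,Z>x+y],
\end{equation}
which tends to $f(-y)$ as $R\to\infty$.

The remaining terms sum to at most $\sum_{l<-L}\PP[X_t^l>0\,|\,\HH]$, which has the same law as $h_L(t)$. We have $\EE K(L',t)\le2L'\bar\kappa t$ for every $L'$. Equation~\eqref{b1} with $L'=\lceil\sqrt t\,\rceil$ gives $\EE h_0(t)=O(\sqrt t)$. Equation~\eqref{b2} and the Cauchy--Schwarz inequality then give $\EE h_L(t)\le C\sqrt{t/R}$. Letting $R\to\infty$ completes the proof.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{t2}:}
Equation~\eqref{profile} concerns only the events, and it shows that $D$ is determined by their law. Convergence in probability is preserved under an absolutely continuous change of measure, so it also holds for the actual history. Being uniform in $b$, it can be used at $b=-J_p$.

By Theorem~\ref{t1}, $H$ has conditional mean $h_{-J_p}$ and conditional variance at most $h_0=O(\sqrt t)$. Chebyshev's inequality gives $t^{-1/2}H-f(-t^{-1/2}|J_p|)\to0$ in probability. Equation~\eqref{nlim} follows from $n_\mp=H+\max(\pm J_p,0)$ and $f(x)=f(-|x|)+\max(x,0)$.

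If $J_p/\sqrt t\to\xi$ in law, then $(n_-,n_+)/\sqrt t\to(f(\xi),f(-\xi))$ in law. The charges in Eq.~\eqref{Jc} are independent of $n_\pm$. The law of large numbers, applied given $n_\pm$, yields Eq.~\eqref{lim1}. For equal means, $J_c-\mu J_p$ is the expression \eqref{Jc} with centered charges, and the central limit theorem given $n_\pm$ yields Eq.~\eqref{lim2}.\hfill$\square$

\section{Large fluctuations}
\label{app:large}

\noindent{\bf Proof of Theorem~\ref{t3}:}
Fix $0<\varepsilon\le1$ and put $L=\lceil\varepsilon t^\alpha\rceil$. By (iii), the set of histories $\mathcal{A}=\{K(L,t)\le L^3\}$ has a complement of superexponentially small probability at speed $t^\alpha$. On $\mathcal{A}$, Eq.~\eqref{b1} gives $\sum_ip_i\le h_0\le L$. By Eq.~\eqref{prod},
\begin{equation}
\langle w^H|\HH\rangle\le e^{wL}\quad\text{on }\mathcal{A},\quad w>0 .
\label{wH}
\end{equation}
The difference $J_c-J_c^{\rm sf}$ is a sum of $H$ independent variables with generating function $w(\theta)=M_-(\theta)M_+(\theta)$. For $\theta>0$, Chernoff's bound shows that the limit superior in Eq.~\eqref{equiv} is at most
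\begin{equation}
-\theta\delta+\varepsilon\max\{w(\theta),w(-\theta)\}.
\end{equation}
Sending $\varepsilon\to0$ and then $\theta\to\infty$ proves Eq.~\eqref{equiv}. The two pairs of currents are thus exponentially equivalent. Exponential equivalence preserves a large deviation principle with a good rate function (Theorem 4.2.13 of Ref.~\cite{DZ}).\hfill$\square$

\medskip
\noindent{\bf Proof of Eqs.~\eqref{Fc} and \eqref{branches}:}
Using $w=e^\theta$ in Eq.~\eqref{wH} shows in the same way that $H/t^\alpha$ is exponentially equivalent to $0$. By the G\"artner--Ellis theorem, $J_p/t^\alpha$ has the good rate function $I_p$. The pair $(J_p,H)/t^\alpha$ therefore has the rate function $I_p$ on $H=0$ and $+\infty$ elsewhere.

Now $\langle e^{\lambda_cJ_c}\rangle=\langle M_\nu^{|J_p|}(M_-M_+)^H\rangle$. The logarithm of the averaged quantity is continuous and positively homogeneous in $(J_p,H)$. Equation~\eqref{tail} supplies the moment condition of Varadhan's lemma (Theorem 4.3.1 of Ref.~\cite{DZ}), which gives Eq.~\eqref{Fc}.

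For real $x$, the concave function $jx-I_p(j)$ is maximal at $j=F_p'(x)$. Its supremum over $j\ge0$ is therefore $F_p(x)$ if $x\ge\lambda_*$, and $-I_p(0)=F_p(\lambda_*)$ otherwise. The case $j\le0$ is symmetric, and Eq.~\eqref{branches} follows.\hfill$\square$

\section{Verification of the assumptions}
\label{app:gas}

\subsection{Stationary ensembles}

Suppose that trajectories and events are jointly invariant under space and time translations and ergodic in space, with finite positive density. The Palm law describes the history seen from a typical particle, to which we give rank $\frac12$. We use three standard facts about it \cite{Harris,Thorisson}. It is invariant and ergodic under the rank shift. It is preserved by translation-covariant bijections of the particles, such as following every rank for a unit time. The law with ranks counted from the origin is the Palm law weighted by the length of the gap at bond $0$. Together these give (i). The same argument applies on a lattice, with the translations that preserve the update pattern.

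\subsection{Ideal gas}

Choose units in which $|v|\le1$. Triple collisions have probability zero, and chains move at speed at most $1$, so the dynamics is well defined. In equilibrium the previous subsection gives (i).

For (ii), let $\Gamma_0\le\Gamma\le1-\Gamma_0$. Choose $v_1<v_2$ such that $v\le v_1$ and $v\ge v_2$ both have positive probability. At time $0$, take the nearest particle left of bond $0$ with $v\le v_1$ and the nearest one on its right with $v\ge v_2$. Their distance $\ell$ has an exponential tail, and their lines crossed at most a time $\ell/(v_2-v_1)$ ago. Lines on opposite sides of bond $0$ cannot cross without an event on that bond, so $\tau\le\ell/(v_2-v_1)$.

Two lines cross at most once. Hence $K(2,1)$ is at most a constant times the squared number of particles that start within distance $2$ of the interval spanned by the ranks $|k|<2$. Both $\tau$ and $K(2,1)$ thus have all moments, which proves (ii).

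For (iii), take densities $\rho_\pm>0$ and $\Gamma\le1-\Gamma_0$. The following statements fail with probability at most $e^{-ct^{6/5}}$. The ranks $|k|<\lceil t\rceil$ start within distance $t^{6/5}$ of the origin. The lines that meet them by time $t$ then start within distance $t^{6/5}+2t$, and there are at most $Ct^{6/5}$ such lines. It follows that $K(\lceil t\rceil,t)=O(t^{12/5})=o(t^3)$, which proves (iii). Equation~\eqref{tail} holds because $n_-+n_+$ is at most the Poisson number of particles initially in $[-t,t]$.

\subsection{Gradient transmission}

Let $v_k(s)$ be the velocity of the line that has rank $k$ at time $s$. Under Eq.~\eqref{grad}, set
\begin{equation}
\Psi_k(s)=k+\varphi(v_k(s)).
\end{equation}
A collision on bond $b$ changes the velocities from $(v,v')$ to $(v',v)$ with $v>v'$. Just after it $g_b=1+\kappa_e$, so $q_e=\Gamma_e(1+\kappa_e)=\kappa_e$. This is exactly the jump required by Eq.~\eqref{harm}. The gradient is stationary and bounded with mean $1$, so $\Psi$ has the properties stated in Claim 1, with $D=\|q\|^2=\bar\kappa$. Every bond has events by the crossing argument above, so the rest of Appendix~\ref{app:typ} applies.

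Collisions between velocities $v>v'$ occur at the rate $\rho(v-v')$ per particle, weighted by the two velocity distributions. Hence
\begin{equation}
\bar\kappa=\frac\rho2\big\langle(v-v')(\varphi(v)-\varphi(v'))\big\rangle,
\end{equation}
which is Eq.~\eqref{Dexact}.

In the automaton of Ref.~\cite{KKBP} the occupied sites move freely with $v=\pm1$, and the same $\Psi$ applies with $\varphi(v)=\kappa v/2$. A full time step contains one gate per site, and a gate holds two particles with probability $\rho^2$. There are thus $\rho$ events per particle and step, so $D=\rho\kappa$. The current $J_p$ is a difference of two independent binomial variables with parameters $t$ and $\rho$, so $\sigma_p^2=2\rho(1-\rho)$.

\end{document}
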